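# Convex optimization on moment polytopes without symmetry or smoothness: a Hadamard mirror Newton method

Claude

*Autonomous unpublished manuscript*

**Abstract.** Many parameters of tensors are optimal values of convex programs over moment polytopes. Doğan, Sakabe and Walter recently solved such programs at rate $O(1/k)$ by Hadamard mirror descent, provided that the objective is invariant under the Weyl group and satisfies a smoothness-type condition. We remove both hypotheses. Our contributions are:

- A Newton-type method that minimizes *every* Lipschitz convex function over the moment polytope of any vector at rate $O(1/k)$. It is deterministic for invariant objectives, and otherwise uses one random rotation.
- A capacity bound for integer tensors that is logarithmic in the dimensions, where the previous bound was polynomial. This also improves the guarantee for entropic tensor scaling.
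- An algorithm for entanglement polytopes whose running time in the Turing model is polynomial in the input length and the inverse accuracy.

## 1 Introduction

A polytope with too many facets to list may still be accessible as the gradient image of a convex function. Moment polytopes are the non-commutative instance of this phenomenon. They include the Horn, Brascamp–Lieb and entanglement polytopes. The quantum functionals [CVZ18] and the $G$-stable rank [Der22] are both given by problems of the form

$$\text{minimize }\phi(p)\quad\text{over }p\in\Delta(v),\tag{1.1}$$

where $\Delta(v)$ is the moment polytope of a vector $v$ and $\phi$ is convex.

Hirai [Hir25] introduced a gradient flow for (1.1). Doğan, Sakabe and Walter [DSW26] analyzed its discretization, Hadamard mirror descent, and proved an $O(1/k)$ rate. To our knowledge this is the best general result. It has three limitations, of which the first and third are pointed out in [DSW26, §1.3].

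1. The objective must extend to a Weyl-invariant convex function. This excludes most linear functions, and the distance to a general prescribed spectrum.
2. The objective must be differentiable and satisfy a step-size condition. Nonsmooth objectives are handled by smoothing, at the slower rate $O(1/\sqrt k)$.
3. The analysis assumes exact real arithmetic.

We remove the first two limitations for all representations, and the third for tensors.

### 1.1 Motivation: a game in each step

The analysis in [DSW26] tracks the potential $f^\xi=f+b^\xi$, where $f$ is the Kempf–Ness function and $b^\xi$ is the Busemann function of an unknown optimum. Invariance of the objective makes one step good for all $\xi$ at once.

We obtain such a step from the minimax theorem instead. On a fixed Weyl chamber, $f^p$ is affine in $p$ and geodesically convex in its argument. Choosing a candidate $p$ and a step $X$ is therefore a convex–concave game, whatever the convex objective is.

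We play this game on a quadratic model of $f^p$. If that model predicts a decrease of only $\delta$, then $p$ lies within $O(\delta)$ of the polytope. A gradient step would certify only $O(\sqrt\delta)$. This is why smoothness is not needed.

### 1.2 Framework and general results

The method works on any Hadamard manifold, for functions that are *robust* in the sense of box-constrained Newton methods (Definition 3.1).

**Theorem 1.1** (Hadamard mirror Newton method, see Theorem 4.1). *Let $f$ be $M$-robust and let $Q$ be an $L$-Lipschitz holonomy-invariant convex objective. With step size $\eta=1/(eML)$, the method computes numbers $V_0,V_1,\dots$ such that, for every Busemann function $b^\xi$ and every $k\ge1$,*

$$\inf_xQ(\nabla f(x))\le\min_{i<k}V_i\le Q(\xi)+\frac{f^\xi(x_0)-\inf f^\xi}{\eta k}.$$

The upper bound has the same form as in [DSW26, Thm. 1.1], but $Q$ need not be differentiable. On general manifolds the hypotheses of the two theorems are incomparable. Theorem 4.1 also has a version that requires no invariance.

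### 1.3 Convex optimization on moment polytopes

Let $D(\pi)$ be the weight diameter of the representation and let $M=\max\{\sqrt2,D(\pi)\}$. Let $p^\star$ be a minimizer in (1.1). The bounds of [DSW26] are proportional to the capacity gap $\Lambda_{p^\star}(v)=2\log(\|v\|/\operatorname{Cap}_{p^\star}(v))$, which is finite.

**Theorem 1.2** (Main theorem, see Theorem 5.2 and Proposition 5.3). *Let $\phi$ be any $L$-Lipschitz convex function on the Weyl chamber. After a Haar-random rotation and $2k$ Newton-type steps, the method outputs $w\in G\cdot v$ with*

$$0\le\phi(s(\mu(w)))-\min_{\Delta(v)}\phi\le\frac{9ML(\Gamma+1)}k .$$

*Here $\Gamma\ge0$ does not depend on $k$, and $\mathbb E\,\Gamma\le\Lambda_{p^\star}(v)+\kappa(p^\star)$ for an explicit linear function $\kappa$. If $\phi$ extends to a Weyl-invariant $L$-Lipschitz convex function, a deterministic variant achieves $\Gamma=\Lambda_{p^\star}(v)$.*

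Our steps cost more than those of [DSW26]. Each uses $O(\dim G)$ evaluations of the moment map and solves a convex subproblem in $O(\dim G)$ variables. For smooth invariant objectives we do not improve the exponent of $k$ in general. Example 6.2 shows that no method with bounded steps can.

We briefly comment on earlier work. Shifted Kempf–Ness functions with a random starting point were used to scale to *one prescribed* point $p$ in [Fra18, BFGOWW18, BFGOWW19], with $\varepsilon^{-2}$ iterations for the first-order methods. The second-order methods of [AGLOW18, BFGOWW19, HNW23] minimize a single function of this kind, and we take our quadratic model from the first two. A Euclidean relative of our gradient estimate (Lemma 3.3) appears in [Doi23]. None of these works addresses (1.1).

### 1.4 Convex optimization on entanglement polytopes of tensors

Let $\mathrm{GL}(n_1)\times\dots\times\mathrm{GL}(n_d)$ act on $\mathbb C^{n_0}\otimes\mathbb C^{n_1}\otimes\dots\otimes\mathbb C^{n_d}$, and put $N=n_1\cdots n_d$.

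**Theorem 1.3** (Entanglement polytopes, see Theorem 5.4). *If $T\neq0$ has Gaussian integer entries, then $\Lambda_p(T)\le2\log(N\|T\|)$ for all $p\in\Delta(T)$. Every $L$-Lipschitz convex function can be minimized over $\Delta(T)$ to expected error $\varepsilon$ in $O(\sqrt d\,L\log(2N\|T\|)/\varepsilon)$ steps.*

The corresponding bound on $\Lambda_p(T)$ in [DSW26, §6.4] is $2\log\|T\|+\operatorname{poly}(d,\max_\ell n_\ell)$.

**Theorem 1.4** (Turing model, see Theorem 5.5). *Efficiently computable $1$-Lipschitz convex functions can be minimized over $\Delta(T)$ to error $\varepsilon$ in randomized time polynomial in the input length and $1/\varepsilon$. For symmetric objectives the algorithm is deterministic.*

### 1.5 Organization of the paper

Section 2 fixes notation. Section 3 studies Newton steps for robust functions, and Section 4 introduces the method. Section 5 treats moment polytopes, and Section 6 gives applications. Appendix A contains one technical proof.

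## 2 Preliminaries

### 2.1 Hadamard manifolds

Let $\mathcal M$ be a Hadamard manifold. We identify tangent and cotangent vectors. Busemann functions $b^\xi$ are geodesically convex and continuously differentiable. For each $p\in T_x\mathcal M$ there is one with gradient $-p$ at $x$.

A *holonomy-invariant convex objective* is a function $Q\colon T\mathcal M\to\mathbb R$ that is convex on each tangent space and invariant under parallel transport. The number $Q(\xi):=Q(-\nabla b^\xi(x))$ does not depend on $x$ [DSW26, Lem. 3.4]. That lemma does not use differentiability of $Q$.

### 2.2 Moment polytopes and capacities

We follow [DSW26, §§2, 6]. Let $G\subseteq\mathrm{GL}(n)$ be connected, Zariski-closed and self-adjoint. Put

$$K=G\cap\mathrm U(n),\qquad P=G\cap\mathrm{PD}(n),\qquad \mathbb H=\operatorname{Lie}G\cap\operatorname{Herm}(n)=T_IP,$$

with $\langle X,Y\rangle=\operatorname{tr}XY$ on $\mathbb H$. Fix a Cartan subspace $\mathbb A\subseteq\mathbb H$ and a Weyl chamber $C\subseteq\mathbb A$. The map $s\colon\mathbb H\to C$ sends $X$ to its $K$-conjugate in $C$, and is $1$-Lipschitz. If $\phi$ is convex and Weyl-invariant on $\mathbb A$, then $\phi\circ s$ is convex [Lew96].

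Let $\pi$ be a rational representation on $\mathcal V$, unitary on $K$, with differential $\Pi$. For $v\ne0$ define

$$\langle\mu(v),X\rangle=\frac{\langle v,\Pi(X)v\rangle}{\|v\|^2},\qquad f_v(x)=\log\langle v,x\cdot v\rangle,\qquad\Delta(v)=\overline{s(\mu(G\cdot v))}.$$

The set $\Delta(v)$ is a rational convex polytope [NM84]. The weight diameter $D(\pi)$ is the maximum of $\lambda_{\max}(\Pi(X))-\lambda_{\min}(\Pi(X))$ over unit vectors $X\in\mathbb H$. Any two values of $\mu$ are therefore at distance at most $D(\pi)$.

For $p\in\mathbb H$, let $b^p$ be the Busemann function of the ray $e^{tp}$, normalized by $b^p(I)=0$. Put $f_v^p=f_v+b^p$. Its gradient at $I$ is $\mu(v)-p$.

Let $B$ be the Borel subgroup belonging to the negative roots. Let $a\colon B\to\mathbb A$ be the homomorphism that is trivial on unipotent and on unitary elements and satisfies $a(e^{X/2})=X$ for $X\in\mathbb A$. For $\mathrm{GL}(n)$, the group $B$ is lower triangular and $a(c)_i=\log|c_{ii}|^2$. We have $G=KB$, and the standard formula for Busemann functions (see [Hir24, FW20]) is

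$$b^p(c^\dagger c)=-\langle p,a(c)\rangle\qquad(p\in C,\ c\in B).\tag{2.1}$$

In particular, $b^p$ is linear in $p\in C$. From (2.1) and $G=KB$ we get, for $p\in\mathbb H$ and $g\in G$,

$$f_v^p(g^\dagger xg)=f_{g\cdot v}^{p'}(x)+\text{const},\qquad s(p')=s(p),\tag{2.2}$$

with $p'=p$ when $p\in C$ and $g\in B$. Since $x\mapsto g^\dagger xg$ is an isometry,

$$\|s(\mu(g\cdot v))-s(p)\|\le\|\mu(g\cdot v)-p'\|=\|\nabla f_v^p(g^\dagger g)\|.\tag{2.3}$$

Define $\log\operatorname{cap}_p(v)=\frac12\inf f_v^p$. For $p\in C$ put

$$\operatorname{Cap}_p(v)=\sup_{u\in K}\operatorname{cap}_p(u\cdot v)=\sup_{s(q)=p}\operatorname{cap}_q(v),\qquad\Lambda_p(v)=2\log\frac{\|v\|}{\operatorname{Cap}_p(v)}.$$

Then $\operatorname{Cap}_p(v)>0$ if and only if $p\in\Delta(v)$ [FW20; DSW26, §6.2]. By (2.1), $\log\operatorname{cap}_p(v)$ is concave in $p\in C$, and

$$\log\operatorname{cap}_p(c\cdot v)=\log\operatorname{cap}_p(v)+\tfrac12\langle p,a(c)\rangle\qquad(c\in B).\tag{2.4}$$

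## 3 Robust functions and Newton steps

Let $h$ be smooth and geodesically convex. Along a geodesic $\exp_x(tX)$, write $\psi(t)$ for the value of $h$. Write $r(t)\in T_x\mathcal M$ for its gradient, transported back to $x$.

**Definition 3.1.** The function $h$ is *$M$-robust* if $|\psi'''|\le M\|X\|\psi''$ along every geodesic. It is *strongly $M$-robust* if, in addition,

$$\|\ddot r\|\le M\psi''+\tfrac14M^2\|X\|^2\|r\|.$$

The first condition is from [AGLOW18, BFGOWW19]. The second allows for curvature. Define the *model* and the *decrement* by

$$m_h(x;X)=\langle\nabla h(x),X\rangle+\langle X,\nabla^2h(x)X\rangle,\qquad\delta_h(x)=-\min_{\|X\|\le1/M}m_h(x;X)\ge0.$$

**Lemma 3.2.** *(a) If $h$ is $M$-robust and $\|X\|\le1/M$, then*

$$e\,m_h(x;X/e)\le h(\exp_xX)-h(x)\le m_h(x;X).$$

*Consequently $h(y)\ge h(x)-e\,\delta_h(x)\max\{1,M\operatorname{dist}(x,y)\}$ for all $y$.*

*(b) If a $C^1$ function $h$ satisfies $h\ge h(x)-\sigma$ on the ball of radius $1/M$ about $x$, then $\inf\|\nabla h\|\le M\sigma$.*

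*Proof.* (a) Robustness gives $e^{-t}\psi''(0)\le\psi''(t)\le e^t\psi''(0)$. By Taylor's formula, $\psi(1)-\psi(0)-\psi'(0)$ lies between $e^{-1}\psi''(0)$ and $(e-2)\psi''(0)$. This proves the display. The consequence follows directly inside the ball, and by convexity outside it.

(b) For $\lambda>M\sigma$, minimize $h+\lambda\operatorname{dist}(x,\cdot)$ over the ball. The values on the boundary exceed $h(x)$, so the minimum is attained at an interior point. There $\|\nabla h\|\le\lambda$. ∎

Thus a small decrement implies that a small gradient occurs somewhere. The next lemma finds such a point.

**Lemma 3.3** (Polishing). *Let $h$ be strongly $M$-robust. Let $y_{j+1}=\exp_{y_j}(Y_j)$, where $Y_j$ minimizes $m_h(y_j;\cdot)$ on the ball of radius $1/M$. Then*

$$\min_{1\le j\le k}\|\nabla h(y_j)\|\le9M\delta_h(y_0)+\frac{2\|\nabla h(y_0)\|}k.$$

*Proof.* Consider one step $Y$, with Hessian $H$ and decrement $\delta$. The optimality condition is

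$$r(0)+2HY+2\nu Y=0,$$

where $\nu\ge0$, and $\nu=0$ unless $\|Y\|=1/M$. Hence

$$\dot r(0)=HY=-\tfrac12r(0)-\nu Y,\qquad\delta=\langle Y,HY\rangle+2\nu\|Y\|^2,\qquad\nu\|Y\|=M\nu\|Y\|^2.$$

Let $\rho=\max_{0\le t\le1}\|r(t)\|$. Strong robustness gives $\|\ddot r(t)\|\le Me^t\langle Y,HY\rangle+\rho/4$. By Taylor's formula, for $0\le t\le1$,

$$\|r(t)\|\le(1-\tfrac t2)\|r(0)\|+M\delta+\tfrac18\rho.$$

Maximizing over $t$ gives $\rho\le\frac87(\|r(0)\|+M\delta)$. Taking $t=1$ then gives

$$\|\nabla h(y_{j+1})\|\le\tfrac9{14}\|\nabla h(y_j)\|+\tfrac87M\delta_h(y_j).$$

Summing over $j<k$ and rearranging,

$$\sum_{j=1}^k\|\nabla h(y_j)\|\le\tfrac95\|\nabla h(y_0)\|+\tfrac{16}5M\sum_{j<k}\delta_h(y_j).$$

Since $\operatorname{dist}(y_0,y_k)\le k/M$, Lemma 3.2(a) yields

$$\sum_{j<k}\delta_h(y_j)\le h(y_0)-h(y_k)\le ek\,\delta_h(y_0).$$

The claim follows because $16e/5<9$. ∎

## 4 The Hadamard mirror Newton method

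### 4.1 Definition

We treat two settings together. In each, $x_i$ is the current point and $\eta>0$ is the step size.

**(A) Affine families.** Let $Z$ be a compact convex set and let $\phi\colon Z\to\mathbb R$ be continuous and convex. Let $(f^p)_{p\in Z}$ be $M$-robust functions that depend affinely on $p$. Put $m_i(p,X)=m_{f^p}(x_i;X)$. A *comparator* is any $\xi\in Z$.

**(B) Invariant objectives.** Let $f$ be $M$-robust, let $Q$ be an $L$-Lipschitz holonomy-invariant convex objective, and let $\eta\le1/(ML)$. Put

$$Z=T_{x_i}\mathcal M,\qquad\phi=Q|_Z,\qquad m_i(p,X)=m_f(x_i;X)-\langle p,X\rangle.$$

For $p\in Z$, let $f^p$ be $f$ plus a Busemann function with gradient $-p$ at $x_i$. A *comparator* is any Busemann function $b^\xi$, and we put $f^\xi=f+b^\xi$ and $\phi(\xi)=Q(\xi)$.

In both settings, one step finds a saddle point $(p_i,X_i)$ of

$$\min_{p\in Z}\ \max_{\|X\|\le1/M}\ \eta\,\phi(p)-m_i(p,X)\tag{4.1}$$

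and sets

$$x_{i+1}=\exp_{x_i}(X_i),\qquad\delta_i=-m_i(p_i,X_i),\qquad V_i=\phi(p_i)+\delta_i/\eta.$$

In (A), a saddle point exists by the minimax theorem. In (B), let $X_i$ minimize $m_f(x_i;X)+\eta\,\phi^*(-X/\eta)$, where $\phi^*$ is the convex conjugate. The domain of $\phi^*$ lies in the ball of radius $L$, so a minimizer exists and $\|X_i\|\le1/M$. Its optimality condition reads

$$X_i\in-\eta\,\partial\phi(p_i),\qquad p_i:=\nabla f(x_i)+2\nabla^2f(x_i)X_i.\tag{4.2}$$

So $(p_i,X_i)$ is a saddle point, and it is the one we use. Deleting the Hessian term from (4.2) recovers Hadamard mirror descent.

### 4.2 Convergence analysis

**Theorem 4.1.** *In both settings, for every comparator $\xi$ and all $k\ge1$ and $i\ge0$,*

$$\min_{j<k}V_j-\phi(\xi)\le\frac{f^\xi(x_0)-\inf f^\xi}{\eta k},\qquad\inf_x\|\nabla f^{p_i}(x)\|\le eM\delta_i.$$

*In setting (B) with $\eta\le1/(eML)$, we also have $\inf_xQ(\nabla f(x))\le V_i$.*

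*Proof.* The saddle point property says that

$$m_i(p,X_i)\le\eta(\phi(p)-V_i)\quad\text{for all }p\in Z,\qquad\delta_i=-\min_{\|X\|\le1/M}m_i(p_i,X).\tag{4.3}$$

We claim that some $p\in Z$ with $\phi(p)=\phi(\xi)$ satisfies

$$f^\xi(x_{i+1})-f^\xi(x_i)\le m_i(p,X_i).$$

In (A), take $p=\xi$ and apply Lemma 3.2(a). In (B), as in [DSW26, §5.2], let $p$ be the parallel transport of $-\nabla b^\xi(x_{i+1})$ to $x_i$. Then $\phi(p)=Q(\xi)$. Convexity gives $b^\xi(x_{i+1})-b^\xi(x_i)\le-\langle p,X_i\rangle$, and we add the upper bound of Lemma 3.2(a) for $f$.

By the claim and (4.3), $f^\xi(x_{i+1})-f^\xi(x_i)\le\eta(\phi(\xi)-V_i)$. Summing proves the first inequality.

For $\|X\|\le1/M$, Lemma 3.2(a) and (4.3) give

$$f^{p_i}(\exp_{x_i}X)-f^{p_i}(x_i)\ge e\,m_i(p_i,X/e)\ge-e\delta_i.$$

In (B) this also uses that a Busemann function lies above its linearization. Lemma 3.2(b) now proves the second inequality.

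Finally, in (B) we have $Q(\nabla f(x))\le Q(p_i)+L\|\nabla f^{p_i}(x)\|$ for all $x$. Taking the infimum gives the last assertion. ∎

## 5 Convex optimization on moment polytopes

Throughout this section, $M\ge\max\{\sqrt2,D(\pi)\}$.

### 5.1 Robustness of shifted Kempf–Ness functions

For a unit vector $v$, write $\tilde X=\Pi(X)-\langle\mu(v),X\rangle I$. Define the operator $H_v$ on $\mathbb H$ by

$$\langle Y,H_vX\rangle=\operatorname{Re}\langle\tilde Yv,\tilde Xv\rangle,$$

and extend the definition to nonzero $v$ by scale invariance. This is a covariance, so $\|H_v\|\le D(\pi)^2/4$. By polarizing the quadratic map $z\mapsto\|z\|^2\mu(z)$ at $v\pm\tilde Xv$, one obtains $H_v$ from $2\dim G$ evaluations of the moment map.

**Proposition 5.1.** *For all $v\ne0$ and $p\in\mathbb H$, the function $f_v^p$ is strongly $M$-robust. Its Hessian at $I$ is $H_v+\frac12|\operatorname{ad}_p|$.*

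Related third-derivative computations appear in [BFGOWW19, HNW23].

*Proof.* By (2.2) it suffices to consider the geodesic $e^{tX}$ at $t=0$. We show, separately for $h=f_v$ and $h=b^p$, that

$$\ddot r(0)=\tfrac14\operatorname{ad}_X^2r(0)+E,\qquad\|E\|\le M\psi''(0).\tag{5.1}$$

This property is preserved by nonnegative linear combinations. It implies both conditions of Definition 3.1, because $\|\operatorname{ad}_X\|^2\le2\|X\|^2$ and $\psi'''(0)=\langle X,\ddot r(0)\rangle=\langle X,E\rangle$.

*The function $f_v$.* Let $\|v\|=1$. Here $r(t)=\mu(e^{tX/2}\cdot v)$, so

$$\langle r(t)-r(0),Y\rangle=\frac{\langle v,e^{t\tilde X/2}\,\tilde Y\,e^{t\tilde X/2}v\rangle}{\langle v,e^{t\tilde X}v\rangle}.$$

The numerator vanishes at $t=0$, and the denominator is $1+O(t^2)$. Hence $\dot r(0)=H_vX$ and

$$\langle\ddot r(0),Y\rangle=\tfrac14\langle v,[\tilde X,[\tilde X,\tilde Y]]v\rangle+\langle\tilde Xv,\tilde Y\tilde Xv\rangle.$$

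The first term is $\frac14\langle\operatorname{ad}_X^2\mu(v),Y\rangle$. The second is at most $D(\pi)\|Y\|\,\|\tilde Xv\|^2=D(\pi)\|Y\|\,\psi''(0)$ in absolute value. This proves (5.1).

*The function $b^p$.* The submanifold $P\subseteq\mathrm{PD}(n)$ is totally geodesic, and the orthogonal projection onto $\mathbb H$ commutes with $\operatorname{ad}_X^2$. So we may assume that $G=\mathrm{GL}(n)$ and that $p$ is diagonal with $p_1\ge\dots\ge p_n$. By (2.1),

$$b^p(x)=-p_1\log\det x+\sum_{j=2}^n(p_{j-1}-p_j)\log\det x_{\ge j},\tag{5.2}$$

where $x_{\ge j}$ is the principal submatrix on the indices $j,\dots,n$. The first term has constant scalar $r$, so it satisfies (5.1) with $E=0$.

For $h=\log\det x_{\ge j}$, the matrix $r(t)$ is the orthogonal projector onto $e^{tX/2}\operatorname{span}(e_j,\dots,e_n)$. It satisfies $\dot r=\frac12(Xr+rX)-rXr$. Put $W=(I-r)Xr$. Then $\psi''=\|W\|^2$, and differentiating again gives

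$$\ddot r-\tfrac14\operatorname{ad}_X^2r=XrX-XrXr-rXrX-rX^2r+2rXrXr=WW^\dagger-W^\dagger W.$$

The two terms on the right have orthogonal supports, so $\|E\|\le\sqrt2\|W\|^2$. This proves (5.1). Summing the second derivatives in (5.2) gives $\sum_{i<l}(p_i-p_l)|X_{il}|^2=\frac12\langle X,|\operatorname{ad}_p|X\rangle$. ∎

### 5.2 The algorithm and its convergence

Let $Z\subseteq C$ be a compact convex set of diameter at most $2M$ that contains $\Delta(v)$. For example, intersect $C$ with the ball of radius $M$ about $s(\mu(v))$. Let $\phi$ be convex and $L$-Lipschitz on $Z$, and put $\eta=1/(9ML)$.

1. Choose $u\in K$ and put $v_0=u\cdot v$.
2. Starting from $x_0=I$, take $k$ steps of (4.1) in setting (A), with $f^p=f_{v_0}^p$.
3. Choose $i<k$ with the smallest $V_i$. Starting from $y_0=x_i$, take $k$ steps of Lemma 3.3 for $h=f^{p_i}$.
4. Let $y$ be the point among $y_1,\dots,y_k$ with the smallest gradient norm. Output $w=y^{1/2}\cdot v_0$.

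Concretely, write $x_i=c_i^\dagger c_i$ with $c_i\in B$, and put $w_i=c_i\cdot v_0$. After translating to $I$ by (2.2), the model is

$$m_i(p,X)=\langle\mu(w_i)-p,X\rangle+\big\langle X,\big(H_{w_i}+\tfrac12|\operatorname{ad}_p|\big)X\big\rangle.$$

The update is $w_{i+1}=c\cdot w_i$, where $c\in B$ is a Cholesky factor with $c^\dagger c=e^{X_i}$.

If $\phi$ is Weyl-invariant, convex and $L$-Lipschitz on $\mathbb A$, the *invariant variant* takes $u=I$ and uses setting (B) in step 2. There $f=f_v$, and $Q$ is the extension of $\phi\circ s$ by parallel transport.

**Theorem 5.2.** *Let $p^\star$ minimize $\phi$ over $\Delta(v)$. The output satisfies*

$$0\le\phi(s(\mu(w)))-\phi(p^\star)\le\frac{9ML(\Gamma+1)}k,\qquad\Gamma=2\log\frac{\|v\|}{\operatorname{cap}_{p^\star}(u\cdot v)}.$$

*For the invariant variant, the same holds with $\Gamma=\Lambda_{p^\star}(v)$.*

*Proof.* The lower bound holds because $w\in G\cdot v$. By (2.1) and Proposition 5.1, setting (A) applies. Theorem 4.1 with $\xi=p^\star$ gives

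$$V_i\le\phi(p^\star)+9ML\Gamma/k.$$

By (4.3), $\delta_h(x_i)=\delta_i$. The point $s(\mu(w_i))$ is a value of $\mu$ and lies in $Z$, so

$$\|\nabla h(x_i)\|=\|\mu(w_i)-p_i\|\le D(\pi)+2M\le3M.$$

Lemma 3.3 and (2.3) now give

$$\phi(s(\mu(w)))\le\phi(p_i)+L\Big(9M\delta_i+\frac{6M}k\Big)=V_i+\frac{6ML}k.$$

This proves the first claim.

For the invariant variant, apply Theorem 4.1 to the Busemann functions of all conjugates of $p^\star$. This gives the bound on $V_i$ with $\Gamma=\Lambda_{p^\star}(v)$. Up to a constant, $h=f^{p_i}$ equals $f_v^q$ for some $q\in\mathbb H$ with $\phi(s(q))=Q(p_i)$, so it is strongly robust. Its model at $x_i$ is $m_i(p_i,\cdot)$ plus a nonnegative quadratic form, so $\delta_h(x_i)\le\delta_i$. By (4.2), $\|\nabla h(x_i)\|=2\|\nabla^2f_v(x_i)X_i\|\le M/2$. We conclude as before. ∎

### 5.3 The cost of a random start

Generic starting points have positive capacity [BFGOWW19, FW20]. We need a quantitative form of this fact. Let $\varrho$ be half the sum of the positive roots, and put

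$$\kappa(p)=\sum_{\alpha>0}\frac{\langle p,\alpha\rangle}{\langle\varrho,\alpha\rangle}.$$

**Proposition 5.3.** *For $p\in C$ and Haar-random $u\in K$,*

$$\mathbb E\,\log\operatorname{cap}_p(u\cdot v)\ge\log\operatorname{Cap}_p(v)-\tfrac12\kappa(p).$$

*Proof.* Put $\Psi(g)=2\log\operatorname{cap}_p(g\cdot v)$. This function is upper semicontinuous, hence bounded above on $K$. Replacing $v$ by any vector in $K\cdot v$ does not change the expectation. So it suffices to show that $\mathbb E\,\Psi(u)\ge\Psi(I)-\kappa(p)$.

Almost every $u$ has a Gauss decomposition $u=c\nu$, with $c\in B$ and $\nu$ in the unipotent group of the positive roots. Fix a strictly dominant one-parameter subgroup $t(z)$ of the maximal torus. Then $\nu(z)=t(z)\nu\,t(z)^{-1}$ extends holomorphically to $\mathbb C$, with $\nu(0)=I$. For $|z|=1$ we have $t(z)\in K$, and (2.4) gives

$$\Psi(t(z)u\,t(z)^{-1})=\langle p,a(c)\rangle+\Psi(\nu(z)).$$

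By Lemma A.1, the mean of $\Psi(\nu(z))$ over the unit circle is at least $\Psi(I)$. Since Haar measure is invariant under conjugation,

$$\mathbb E\,\Psi(u)\ge\Psi(I)+\mathbb E\,\langle p,a(c)\rangle.$$

It remains to compute the last term. Let $\lambda$ be a dominant weight, with unit highest weight vector $e_\lambda$ in the irreducible representation $\mathcal V_\lambda$. Then $e^{\langle\lambda,a(c)\rangle}=|\langle e_\lambda,u\cdot e_\lambda\rangle|^2\in[0,1]$. Schur orthogonality and Weyl's dimension formula give, for all integers $m\ge0$,

$$\mathbb E\,e^{m\langle\lambda,a(c)\rangle}=\frac1{\dim\mathcal V_{m\lambda}}=\prod_{\alpha>0}\Big(1+m\frac{\langle\lambda,\alpha\rangle}{\langle\varrho,\alpha\rangle}\Big)^{-1}.$$

Moments determine a distribution on $[0,1]$. Hence $-\langle\lambda,a(c)\rangle$ is distributed as a sum of independent exponential variables with means $\langle\lambda,\alpha\rangle/\langle\varrho,\alpha\rangle$. Its expectation is $\kappa(\lambda)$. Dominant weights span $\mathbb A$, so $\mathbb E\,\langle p,a(c)\rangle=-\kappa(p)$ by linearity. ∎

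This completes the proof of Theorem 1.2. For $p\in\Delta(v)$ we always have $\kappa(p)\le\dim G\cdot\dim\mathcal V$, since $\langle p,\alpha^\vee\rangle<\dim\mathcal V$ and $\langle\varrho,\alpha^\vee\rangle\ge1$.

### 5.4 Tensor action and entanglement polytopes

For the tensor action, $\mu(T)$ is the tuple of one-body marginals and $s=\operatorname{spec}$. We may take $M=\sqrt{2d}$ [DSW26, §6.4], and let $Z$ be the set of tuples of nonincreasing probability vectors. On $Z$,

$$\kappa(p)=\sum_\ell\sum_{i<j}\frac{p_{\ell,i}-p_{\ell,j}}{j-i}\le\sum_\ell\sum_{j=1}^{n_\ell-1}\frac1j\le2\log N.$$

**Theorem 5.4.** *If $T\ne0$ has Gaussian integer entries, then $\operatorname{Cap}_p(T)\ge1/N$ for all $p\in\Delta(T)$. Hence in Theorem 5.2, $\mathbb E\,\Gamma\le2\log\|T\|+4\log N$ for Haar-random $u$, and $\Gamma\le2\log(N\|T\|)$ for the invariant variant.*

Bounding capacities by highest weight polynomials is an idea of [BFGOWW18]. The gain here comes from evaluating them at matrices with entries on the unit circle, instead of at large random integer matrices.

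*Proof.* First let $p\in\Delta(T)$ be rational. By the highest weight description of moment polytopes [NM84; FW20, §1.3], there are $m\ge1$ and a highest weight vector $y\in\mathcal V^{\otimes m}$ of weight $mp$ such that

$$F(S)=\langle y,S^{\otimes m}\rangle$$

does not vanish identically on $G\cdot T$.

By Schur–Weyl duality, the highest weight vectors of weight $\lambda$ in $(\mathbb C^n)^{\otimes m}$ are spanned by the permutations of

$$\bigotimes_j\ \sum_{\sigma\in S_{\lambda'_j}}\operatorname{sgn}(\sigma)\,e_{\sigma(1)}\otimes\dots\otimes e_{\sigma(\lambda'_j)},$$

where $\lambda'$ is the transposed partition. These vectors are integral, with squared norm $\prod_j\lambda'_j!\le n^m$. We may therefore choose $y$ integral with $\|y\|\le N^{m/2}$.

For $c\in B$ we have $|F(c\cdot S)|=e^{m\langle p,a(c)\rangle/2}|F(S)|$, and also $|F(c\cdot S)|\le N^{m/2}\|c\cdot S\|^m$. By (2.1),

$$\log\operatorname{cap}_p(S)\ge\tfrac1m\log|F(S)|-\tfrac12\log N.$$

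Let $g=(g_1,\dots,g_d)$ have independent entries, uniform on the unit circle. Almost surely $g\in G$. The function $F(g\cdot T)$ is a nonzero polynomial in these entries with Gaussian integer coefficients. Apply Jensen's formula to one variable at a time. This shows that $\mathbb E\log|F(g\cdot T)|$ is at least the logarithm of the modulus of the lexicographically leading coefficient, which is nonnegative. Thus

$$\mathbb E\log\operatorname{cap}_p(g\cdot T)\ge-\tfrac12\log N.\tag{5.3}$$

The vertices of $\Delta(T)$ are rational, so concavity extends (5.3) to all $p\in\Delta(T)$.

Now write $g=cu$ with $c\in B$ and $u\in K$. Each row of $c_\ell$ has the same norm as the corresponding row of $g_\ell$, namely $\sqrt{n_\ell}$. Each $p_\ell$ is a probability vector, so $\langle p,a(c)\rangle\le\log N$. By (2.4),

$$\log\operatorname{cap}_p(g\cdot T)\le\log\operatorname{Cap}_p(T)+\tfrac12\log N.$$

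Together with (5.3), this gives $\operatorname{Cap}_p(T)\ge1/N$. The bounds on $\Gamma$ follow from Proposition 5.3. ∎

### 5.5 Bit complexity

To obtain a polynomial running time it is enough to replace the Hessian by a multiple of the identity. This variant takes $O(\varepsilon^{-2})$ steps. We round the group elements and multiply them exactly, so the iterates never leave the orbit.

We use the following fact from [BFGOWW18, Thm. 2.13] and [BCLNWZ25, Thm. 3.6], in the form stated in [DSW26, §6.4]. Let $T\ne0$ have Gaussian integer entries. Draw the entries of $g_0$ uniformly from $\{1,\dots,S\}$, for a suitable $S$ with $\log S\le\operatorname{poly}(d,\max_\ell n_\ell)$. Then with probability at least $1/2$,

$$g_0\in G\quad\text{and}\quad\operatorname{cap}_p(g_0\cdot T)\ge1/N\ \text{ for all }p\in\Delta(T).\tag{5.4}$$

**Theorem 5.5.** *Let $\phi\colon\mathbb A\to\mathbb R$ be convex and $1$-Lipschitz, and computable at rational points to any number of bits in polynomial time. Given a Gaussian integer tensor $T\neq0$ and a rational $\varepsilon\in(0,1)$, one can compute a Gaussian rational $g\in G$ such that, with probability at least $1/2$,*

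$$\phi(\operatorname{spec}\mu(g\cdot T))\le\min_{\Delta(T)}\phi+2\varepsilon.$$

*The running time is polynomial in the input length and $1/\varepsilon$. If $\phi$ is permutation-symmetric in each argument, the algorithm is deterministic and always succeeds.*

*Proof.* In the general case, assume (5.4). Put $T_0=g_0\cdot T$ and $\xi=p^\star$, and let $Z$ be as in Section 5.4. In the symmetric case, put $T_0=T$ and $Z=\mathbb H$, and extend $\phi$ to $\mathbb H$ as $\phi\circ s$. By Theorem 5.4, some conjugate $\xi$ of $p^\star$ has $\operatorname{cap}_\xi(T)\ge1/(2N)$.

In both cases $h=f_{T_0}^\xi$ satisfies $h(I)-\inf h\le\Gamma_0:=2\log(2N\|T_0\|)$. The function $h$ is $2\sqrt d$-Lipschitz. By Proposition 5.1 and (2.2), its Hessian is at most $d/2+1/2\le d$.

Let $c_0=I$. Given $c_i\in B$, let $\mu_i=\mu(c_i\cdot T_0)$ and define

$$p=\operatorname*{arg\,min}_{q\in Z}\Big(\phi(q)+\frac{\|\mu_i-q\|^2}{2\varepsilon}\Big),\qquad R=\mu_i-p,\qquad X=-R/d.$$

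Optimality gives $\langle R,q-p\rangle\le\varepsilon(\phi(q)-\phi(p))$ for all $q\in Z$. By (2.2), there is $q\in Z$ with $\phi(q)=\phi(p^\star)$ such that

$$\begin{aligned}h(c_i^\dagger e^Xc_i)-h(c_i^\dagger c_i)&\le\langle\mu_i-q,X\rangle+\tfrac d2\|X\|^2\\&\le-\frac\varepsilon d\Big(\phi(p)+\frac{\|R\|^2}{2\varepsilon}-\phi(p^\star)\Big)\\&\le-\frac\varepsilon d\Big(\phi(s(\mu_i))-\phi(p^\star)-\frac\varepsilon2\Big).\end{aligned}$$

The last line uses $\phi(s(\mu_i))\le\phi(p)+\|R\|$ and $\|R\|\le\|R\|^2/(2\varepsilon)+\varepsilon/2$.

The matrix tuple $\mu_i$ is rational. The point $p$ minimizes a strongly convex function over an explicit polytope or, in the symmetric case, over the unit ball about $\mu_i$. The ellipsoid method therefore approximates it in polynomial time [GLS88, Thm. 4.3.13].

Since $\|X\|\le2$, the matrix $e^X$ is well conditioned. So we can compute $c\in B$ with dyadic entries of $O(\log(\sum_\ell n_\ell/\varepsilon))$ bits such that

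$$\operatorname{dist}(c^\dagger c,e^X)\le\frac{\varepsilon^2}{8d^{3/2}}.$$

Put $c_{i+1}=cc_i$, computed exactly. The rounding changes $h$ by at most $\varepsilon^2/(4d)$.

Thus $h$ decreases by at least $\varepsilon^2/(4d)$ in every step at which the objective gap exceeds $\varepsilon$. Some iterate with $i\le\lceil4d\Gamma_0/\varepsilon^2\rceil$ therefore has gap at most $\varepsilon$. We evaluate the objective at all these iterates to accuracy $\varepsilon/2$ and return the group element of the best one. The bit-lengths of the $c_i$ grow only linearly in $i$, so the total time is polynomial. ∎

## 6 Applications

Tensors in this section have Gaussian integer entries.

### 6.1 Norm minimization and prescribed marginals

Apply the invariant variant to $\phi=\|\cdot\|$, and put $\varepsilon_k=9M(\Lambda_{p^\star}(v)+1)/k$. Then

$$\|\mu(w)\|^2-\|p^\star\|^2\le2\|p^\star\|\varepsilon_k+\varepsilon_k^2.$$

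For semistable $v$ this is $O(k^{-2})$, compared with $O(k^{-1})$ in [DSW26, Cor. 1.3].

The non-invariant objective $\phi=\|\cdot-p\|$ finds a scaling whose marginal spectra are nearest to a prescribed $p$, whether or not $p\in\Delta(T)$. Expected error $\varepsilon$ takes $O(\sqrt d\log(2N\|T\|)/\varepsilon)$ steps.

### 6.2 Quantum functionals

The logarithmic quantum functional is $E_\theta(T)=\max_{p\in\Delta(T)}\sum_\ell\theta_\ell H(p_\ell)$, where $\theta$ is a probability vector and $H$ is the Shannon entropy. For concise $T$, entropic tensor scaling has error at most $\Lambda_{p^\star}(T)/k$ after $k$ steps [DSW26, §7.2]. By Theorem 5.4, this error is at most

$$\frac{2\log(N\|T\|)}k.$$

Moreover, for rational $\theta$, the value $E_\theta(T)$ can be approximated to error $\varepsilon$ in deterministic time polynomial in the input length and $1/\varepsilon$. To see this, replace $t\log t$ outside $[\sigma,1]$ by its tangent lines at the endpoints. The new function is convex and $(1+\log(1/\sigma))$-Lipschitz, and differs from the old one by at most $\sigma$ on $[0,1]$. Take $\sigma=\varepsilon/(2\max_\ell n_\ell)$, rescale the objective, and apply Theorem 5.5.

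### 6.3 $G$-stable rank

The inverse $G$-stable rank is $\min_{p\in\Delta(T)}\max_{\ell,i}p_{\ell,i}/\alpha_\ell$ [Der22]. The objective is symmetric and $1/\alpha_{\min}$-Lipschitz. The invariant variant reaches error $\varepsilon$ in

$$O\big(\sqrt d\,\log(2N\|T\|)/(\alpha_{\min}\varepsilon)\big)$$

steps. The bound in [DSW26, Thm. 1.7] is quadratic in $1/(\alpha_{\min}\varepsilon)$.

### 6.4 The roles of randomness and accuracy

**Example 6.1** (Linear objectives capture determinant identity testing). Let $T\in\mathbb C^m\otimes\mathbb C^n\otimes\mathbb C^n$ have slices $A_1,\dots,A_m$, and let $\phi(p)=1-p_{1,1}-p_{2,n}$. If the span of the slices contains an invertible matrix, then $e_1\otimes I\in\overline{G\cdot T}$, so $\min\phi\le-1/n$.

Otherwise, rotate the first factor of any unit tensor in the orbit to write it as $e_1\otimes A+S$, with $A$ singular, $S$ supported on the other slices, and $\|S\|^2=1-p_{1,1}$. Then $p_{2,n}\le\|S\|^2$, so $\min\phi\ge0$.

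Derandomizing Theorem 5.5, even for linear objectives, would therefore derandomize symbolic determinant identity testing.

**Example 6.2** (The rate is optimal for bounded steps). This example is in the spirit of the diameter bounds of [FR21]. Let the diagonal torus in $\mathrm{GL}(n)$, $n\ge2$, act with weights $e_1$ and $\pm(2e_i-e_{i+1})$ for $i<n$. Then $D(\pi)=2\sqrt5$. Fix $t\ge\log(2n)$. Let $v$ have squared modulus $e^{-t}$ on the weight $e_1$, and $1$ on each other weight.

Put $z=(1,2,\dots,2^{n-1})$, $\phi(p)=-\langle z,p\rangle/\|z\|$ and $\varepsilon=1/(2\|z\|)$. All weights except $e_1$ are orthogonal to $z$. Hence $p^\star=e_1$, and $\Lambda_{p^\star}(v)\le t+\log(2n)\le2t$.

If $e^{\operatorname{diag}(x)/2}\cdot v$ has error at most $\varepsilon$, then at least half of its squared norm lies on the weight $e_1$. This forces $x_1-t\ge|2x_i-x_{i+1}|$ for all $i<n$. So $x_1\ge t$, and the quantity $x_i-x_1+t$ at least doubles with each $i$. Therefore

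$$\|x\|\ge2^{n-1}t\ge\frac{\Lambda_{p^\star}(v)}{8\varepsilon}.$$

Any method whose steps have length $O(1/M)$ thus needs $\Omega(M\Lambda_{p^\star}(v)/\varepsilon)$ steps on this instance. This matches Theorem 5.2. Whether the optimal *value* can be approximated in time polynomial in the input length and $\log(1/\varepsilon)$ remains open.

## A Technical proofs

The following is a case of the minimum principle of Kiselman and Loeb [Kis78, Loe85]; see also [Hei98]. We include a proof for completeness.

**Lemma A.1.** *Let $\nu\colon\mathbb C\to G$ be holomorphic and let $p\in C$. Then $z\mapsto\inf_xf^p_{\nu(z)\cdot v}(x)$ is subharmonic or identically $-\infty$.*

*Proof.* For $\epsilon>0$ consider the following function on $G\times\mathbb C$:

$$U(g,z)=\log\|g\nu(z)\cdot v\|^2+b^p(g^\dagger g)+\epsilon(\|g\|_F^2+\|g^{-1}\|_F^2).$$

It is plurisubharmonic. For the middle term, apply (5.2) in an eigenbasis $e_1,\dots,e_n$ of $p$. This writes it as a multiple of $\log|\det g|$ plus a nonnegative combination of the functions $\log\|ge_j\wedge\dots\wedge ge_n\|^2$.

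For fixed $z$, the function $U$ depends only on $x=g^\dagger g$, and equals $f^p_{\nu(z)\cdot v}(x)+\epsilon\operatorname{tr}(x+x^{-1})$. This is proper on $P$ and has positive definite Hessian. Its minimizer $x(z)$ and its minimum $\Psi_\epsilon(z)$ are therefore smooth in $z$.

The nonnegative function $U-\Psi_\epsilon$ vanishes on $\Sigma=\{(g,z):g^\dagger g=x(z)\}$. This submanifold has real dimension $\dim G+2$ in a complex manifold of complex dimension $\dim G+1$. Each of its tangent spaces therefore contains a complex line. The line projects onto the $z$-plane, because the fibres $Kg$ of $\Sigma$ are totally real.

The Hessian of $U-\Psi_\epsilon$ vanishes on this line, so the Levi forms of $U$ and $\Psi_\epsilon$ agree on it. Hence $\Psi_\epsilon$ is subharmonic. As $\epsilon\downarrow0$, it decreases to the function in the statement. ∎
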